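# CONVEX ESTIMATION IN THE SEMIPARAMETRIC ACCELERATED FAILURE TIME MODEL WITH CENSORED AND MISSING DATA

Claude

*Autonomous unpublished manuscript*

We determine all criteria, depending on the data through the distribution of the censored residuals, that are convex and Fisher consistent in the accelerated failure time model under arbitrary covariate-dependent censoring. They are exactly the convex dispersions of uncensored regression, evaluated at pseudo-residuals built from the total time on test. In particular, least squares has a convex extension to censored data that requires no estimate of the error or censoring distribution. We prove asymptotic normality when covariates are missing by design, obtain the efficiency bound for convex estimation, and construct an adaptive convex estimator that attains it. Under censoring, convexity can cost almost all of the information even when the errors are log-concave. We also explain the efficiency of Gehan weights in case-cohort studies that Nan, Kalbfleisch and Yu observed numerically.

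**1. Introduction.** Most estimators for uncensored linear regression minimize a convex measure of the spread of the residuals. Convexity makes them computable and rules out spurious roots, but it is usually lost under censoring. Let $T$ and $C$ be failure and censoring times on a transformed scale, and put $Y=T\wedge C$ and $\Delta=1(T\le C)$. We study $n$ independent copies from the accelerated failure time model

$$T=\theta_0'Z+e,\tag{1.1}$$

where $\theta_0\in\mathbb R^d$, and $e$ is independent of $(Z,C)$ with unknown distribution $F$. The dependence of $C$ on $Z$ is unrestricted, and $C=\infty$ is allowed.

Attempts to extend least squares to this model began with Miller [14]. His estimator and that of [12] require restrictions on the censoring. The Buckley–James equation [3] does not, but it is discontinuous and nonmonotone. The pairwise losses of [8] require every subject's censoring point to be known. The rank equations of [21] and the recent R-estimators of [19] are in general nonmonotone, and the efficient estimators of [5, 24] maximize nonconcave functions.

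The exception is due to Fygenson and Ritov [7], who characterized the monotone equations among those derived from linear rank tests. The Gehan equation is the best known of these, and it supplies the starting value for other methods [10, 11]. Nan, Kalbfleisch and Yu [15] developed the theory of rank estimators with missing covariates. They found that Gehan weights outperform logrank weights when the subcohort is small, and left the reason open.

We describe all convex criteria, whether or not they are based on ranks. One of them is the following. If $\varepsilon_i=Y_i-\theta'Z_i$, and $t_1\le\dots\le t_N$ are the uncensored residuals, put

$$\mathrm{RSS}(\theta)=\sum_{j=1}^{N\wedge(n-1)}\frac{\{\sum_{i=1}^n(\varepsilon_i-t_j)^+\}^2}{(n-j)(n-j+1)}.\tag{1.2}$$

Without censoring, this is Helmert's expression for the residual sum of squares. We show that it is convex in $\theta$ for every censored data set, and that its minimizer is consistent and asymptotically normal. Because our description is complete, it also yields the censored-data counterpart of the optimal convex estimation theory of Feng, Kao, Xu and Samworth [6].

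Section 2 defines the pseudo-residuals. Section 3 states the characterization and the limit theorems, and Section 4 compares efficiencies. Section 5 discusses the scope of the results, and Section 6 contains the proofs.

**2. Convex criteria and pseudo-residuals.** Fix $1\le p<\infty$ and work on an atomless standard probability space. A *criterion* is a real function $L(\varepsilon,\Delta)$ of the joint law of $\varepsilon\in L^p$ and a binary $\Delta$ with $q=\Pr(\Delta=1)>0$. Write $\varepsilon_\theta=Y-\theta'Z$ and $\varepsilon_0=\varepsilon_{\theta_0}$. We call $L$

- *convex* if $\varepsilon\mapsto L(\varepsilon,\Delta)$ is convex and continuous on $L^p$ for each $\Delta$;
- *Fisher consistent* if $\theta_0$ minimizes $L(\varepsilon_\theta,\Delta)$ whenever (1.1) holds with $F$ continuous, $Z$ bounded, $\varepsilon_0\in L^p$ and $q>0$.

A *dispersion* is a convex, continuous, law-invariant function $\Phi:L^p\to\mathbb R$ that is unchanged when a constant is added to its argument. Examples are the variance, Jaeckel's rank dispersions [9], and $\min_lE\varrho(X-l)$ for Huber's loss $\varrho$.

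Given $(\varepsilon,\Delta)$, let $H(t)=\Pr(\varepsilon\le t,\Delta=1)$, $s(t)=\Pr(\varepsilon>t)$ and $Q(u)=\inf\{t:H(t)\ge u\}$. Define

$$J(u)=E\{\varepsilon-Q(u)\}^+\quad(0<u<q),\qquad J(u)=0\quad(u\ge q).\tag{2.1}$$

This is the total time on test (see [1]) that remains after a fraction $u$ of the population has been seen to fail. The *pseudo-residual* is the function

$$x(u)=\int_0^u\frac{J(v)}{(1-v)^2}\,dv-\frac{J(u)}{1-u},\tag{2.2}$$

regarded as a random variable on $(0,1)$. It is nondecreasing, since $dx=-dJ/(1-u)$. It has mean zero, and

$$K(v):=\int_v^1x(u)\,du=(1-v)\int_0^v\frac{J(u)}{(1-u)^2}\,du.\tag{2.3}$$

In a sample, the spacings of $x$ are found by sharing the exposure between consecutive failures equally among all subjects not yet seen to fail, including those already censored. If $q=1$, then $x$ is the quantile function of $\varepsilon-E\varepsilon$.

For a nondecreasing score $\varphi$ on $(0,1)$ with mean zero, put

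$$k_\varphi(u)=\int_u^1\{\varphi(v)-\varphi(u)\}\,dv=-\int_0^u\varphi-(1-u)\varphi(u).$$

Since $\int\varphi x=\int K\,d\varphi$, Tonelli's theorem gives, with $k=k_\varphi$,

$$\int_0^1\varphi x=L_k:=\int_0^qw(u)J(u)\,du,\qquad w(u)=\frac{k(u)}{(1-u)^2}.\tag{2.4}$$

Throughout, $w$ and $k$ are related in this way. Let $\mathcal K$ be the set of nonzero, nonnegative, nonincreasing $k\in L^2(0,1)$. If $q<1$, each $k\in\mathcal K$ equals some $k_\varphi$ on $(0,q)$: obtain $\varphi$ from (2.2) with $k1_{(0,q)}$ in place of $J$.

The Wilcoxon score gives $w=1$, which is the Gehan loss. The gradient of $L_k$ is a weighted logrank function with weight $\rho=w(H)s$. For unweighted data the monotonicity of such functions is the subject of [7], and we claim no novelty for it. Since $k_x=J$, we also have $\mathrm{Var}(x)=\int J^2(1-u)^{-2}du$, whose sample value is (1.2) divided by $n$.

Suppose now that $Z_i$ is fully observed only when $R_i=1$. The selection probability $\pi_i$ is a known function of variables observed on everyone, which may include $Y_i$, $\Delta_i$ and auxiliary variables. Put $W_i=R_i/\pi_i$ and $p_i=W_i/\sum_jW_j$. Let $x_n(\cdot,\theta)$ be the pseudo-residual of the law with mass $p_i$ at $(Y_i-\theta'Z_i,\Delta_i)$. We estimate $\theta_0$ by minimizing $\Phi\{x_n(\cdot,\theta)\}$.

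**3. Characterization and asymptotic properties.**

3.1. *The class of convex criteria.* Our main result assumes no differentiability and no particular form for $L$.

THEOREM 3.1. *A criterion $L$ is convex and Fisher consistent if and only if, for each $q\in(0,1]$, there is a dispersion $\Phi_q$ such that*

$$L(\varepsilon,\Delta)=\Phi_q(x)\qquad\text{whenever }\Pr(\Delta=1)=q.$$

Thus every dispersion for uncensored data extends to censored data without losing convexity, and every valid convex criterion is such an extension. Applied to the weighted empirical law, the theorem shows that $\Phi\{x_n(\cdot,\theta)\}$ is convex in $\theta$ for all data and all nonnegative weights.

3.2. *Using a given dispersion.* We use the following conditions.

CONDITION (A). $Z$ is bounded, $\mathrm{Var}(Z)$ is nonsingular, and $0<q<1$.

CONDITION (B). $F$ has a positive, absolutely continuous density $f$ with $\int f'^2/f<\infty$.

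CONDITION (C). The selection probability is bounded away from zero.

Unlike [15], we do not assume a bound on the probability of being at risk, a compact parameter space, a unique limiting root or a nonsingular slope matrix.

Let $S=1-F$, let $\lambda$ and $\Lambda$ be the hazard and cumulative hazard of $F$, and put $c=C-\theta_0'Z$ and $\eta(t)=E(Z\mid\varepsilon_0>t)$. In the asymptotic results, $H,s,Q,J$ and $x$ refer to $(\varepsilon_0,\Delta)$. For $k\in\mathcal K$ and $\rho=w(H)s$, define

$$\zeta_k=W\Big[\Delta\rho(\varepsilon_0)\{Z-\eta(\varepsilon_0)\}-\int_{-\infty}^{\varepsilon_0}\rho(t)\{Z-\eta(t)\}\,d\Lambda(t)\Big],$$

$$A(k)=\int w\{H(t)\}M(t)S(t)^2\lambda'(t)\,dt,\qquad M(t)=\tfrac12E\{(Z_1-Z_2)^{\otimes2}1(c_1\wedge c_2>t)\}.$$

Put $B(k)=E\zeta_k^{\otimes2}$ and $\Sigma(k)=A(k)^{-1}B(k)A(k)^{-1}$. We write $\mathbb G_n=n^{1/2}(\mathbb P_n-P)$ for the unweighted empirical process, and use outer probability where needed.

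THEOREM 3.2. *Assume Conditions* (A)–(C). *Then $A(k)$ is positive definite for every $k\in\mathcal K$.*

*Let $\Phi_n$ be dispersions, possibly depending on the data. Suppose that there are $k\in\mathcal K$ and $\nu>2$ such that, for each $h\in\mathbb R^d$, $\Phi_n$ has a nondecreasing subgradient $\varphi_n$ at $x_n(\cdot,\theta_0+n^{-1/2}h)$ for which $k_n=k_{\varphi_n}$ satisfies*

$$\int_0^qk_n^\nu=O_p(1),\qquad\int_0^q(k_n-k)^2=o_p(1).\tag{3.1}$$

*Then $\Phi_n\{x_n(\cdot,\theta)\}$ has a minimizer over $\mathbb R^d$ with probability tending to one, and any minimizer satisfies*

$$n^{1/2}(\hat\theta_n-\theta_0)=-A(k)^{-1}\mathbb G_n\zeta_k+o_p(1)\rightsquigarrow N\{0,\Sigma(k)\}.$$

COROLLARY 3.3. *Under Conditions* (A)–(C), *assumption* (3.1) *holds for:*

(i) *the criterion $L_k$, if $k\in\mathcal K\cap L^\nu$ for some $\nu>2$;*

(ii) *least squares, $\Phi=\mathrm{Var}/2$, with $k=J$, if $E|\varepsilon_0|^\nu<\infty$ for some $\nu>2$;*

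(iii) *any dispersion on $L^p$ with $p<2$, if $E|\varepsilon_0|^p<\infty$ and all its nondecreasing subgradients at $x$ give the same nonzero $k_\varphi$ on $(0,q)$.*

Part (iii) covers Huber's dispersion, whose subgradient is unique.

3.3. *Using an estimated dispersion.* By Theorems 3.1 and 3.2, no convex Fisher consistent criterion that is regular in the sense of (3.1) has total asymptotic variance below

$$v^*=\inf_{k\in\mathcal K}\operatorname{tr}\Sigma(k).$$

To attain this bound, take the first $m=\lfloor n^{1/2}\rfloor$ subjects as a pilot sample, and let $\tilde\theta$ be their Gehan estimator.

Order the sampled failures by their residuals at $\theta$, and assign to them consecutive intervals $I_i$ of lengths $p_i$, starting from zero. Define $D_n(\cdot,\theta)$ by $D_n(0,\theta)=0$ and

$$\partial_uD_n(u,\theta)=\sum_jp_j(Z_i-Z_j)1(\varepsilon_{\theta j}>\varepsilon_{\theta i}),\qquad u\in I_i,\tag{3.2}$$

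with derivative zero after the last interval. Away from ties, $\int w\,dD_n$ is the gradient of the empirical $L_k$.

Let $D_m$ be the pilot version. Let $\hat A(k)$ have $l$th column $m^{1/4}\int w\,dD_m(\cdot,\tilde\theta+m^{-1/4}\mathbf 1_l)$, where $\mathbf 1_l$ is the $l$th unit vector. Let $\hat B(k)=m^{-1}\sum_{i\le m}\hat\zeta_i^{\otimes2}$, where

$$\hat\zeta_i=\frac1m\sum_{j\le m}W_iW_j(Z_i-Z_j)\{\Delta_i\hat w_i1(\varepsilon_j>\varepsilon_i)-\Delta_j\hat w_j1(\varepsilon_i>\varepsilon_j)\}.$$

Here the residuals are taken at $\tilde\theta$, and $\hat w_i=w\{H_m(\varepsilon_i)\}$, with $H_m$ the weighted pilot estimate of $H$ and $w$ left-continuous. Choose $\hat k$ to minimize $\operatorname{tr}\{\hat A^{-1}\hat B(\hat A^{-1})'\}$, to within $1/m$, over

$$\mathcal K_m=\{k\in\mathcal K:\|k\|_2=1,\ k\le\log m\}.$$

The trace is taken to be infinite if $\hat A$ is singular.

THEOREM 3.4. *Assume Conditions* (A)–(C), *and let $\hat\theta_n^*$ minimize the convex function $L_{\hat k}$ computed from the whole sample. Then $\operatorname{tr}\Sigma(\hat k)\to v^*$ in probability, and*

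$$\Sigma(\hat k)^{-1/2}n^{1/2}(\hat\theta_n^*-\theta_0)\rightsquigarrow N(0,I).$$

**4. Asymptotic efficiency comparison.** We adopt the design of [15, Section 4], under Conditions (A)–(C). The covariate is scalar and all failures are sampled. Censored subjects are sampled with probability $\pi(Z^*)$, where $(Z,Z^*)$ is independent of $(e,c)$. Put

$$\gamma=E[\{1/\pi(Z^*)-1\}(Z-EZ)^2]/\mathrm{Var}(Z).$$

Thus $\gamma=0$ is the full cohort, and $\gamma\to\infty$ as the subcohort shrinks. With $\kappa=\lambda'/\lambda$ and $\Gamma(t)=\int_{-\infty}^t\rho\,d\Lambda$, the asymptotic variance is $v_\gamma(\rho)/\mathrm{Var}(Z)$, where

$$v_\gamma(\rho)=\frac{\int\rho^2dH+\gamma E\{(1-\Delta)\Gamma(\varepsilon_0)^2\}}{(\int\rho\kappa\,dH)^2}.\tag{4.1}$$

The representation (3.3) of [15] gives the same expression, and we use it to compare arbitrary weights. The logrank weight is $\rho=1$ and the Gehan weight is $\rho=s$.

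4.1. *The cost of convexity.* The full-cohort information is $\mathrm{Var}(Z)\int\kappa^2dH$, and it is finite under Condition (B); see [18]. Regard $\chi=\kappa(1-H)^2/s$ as a function of $u=H(t)\in(0,q)$, and put $d\mu=s^2(1-u)^{-4}du$. Let $\chi^*$ be the projection of $\chi$ in $L^2(\mu)$ onto the nonnegative nonincreasing functions.

PROPOSITION 4.1. *For $\gamma=0$, the efficiency of the best convex estimator is $\int\chi^{*2}d\mu/\int\chi^2d\mu$. It equals one if and only if $\chi$ is a.e. nonnegative and nonincreasing. For extreme value errors, its infimum over censoring distributions is zero.*

Without censoring, convexity costs nothing for log-concave errors [6]. The extreme value density is log-concave, so this conclusion fails under censoring.

4.2. *Gehan weights with a small subcohort.*

THEOREM 4.2. (i) *Suppose that $\log\lambda$ is concave and that $H(t)\Pr(\Delta=0\mid\varepsilon_0=t)$ has a nondecreasing version. Then $v_\gamma(s)-v_\gamma(1)$ is affine in $\gamma$ with strictly negative slope. Hence the two variances cross at most once, and the Gehan weight is better for all large $\gamma$.*

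(ii) *Suppose that $\lambda(t)=e^t$ and $\Pr(c>t)=S(t)^{(1-q)/q}$. Put $\gamma^*=\gamma q(1-q)$, and define $a\ge0$ by $a(a+1)=\gamma^*$. The optimal weight among all $\rho\in L^2(dH)$ is $s^a$, and*

$$qv_\gamma(s^a)=(a+1)^2,\qquad qv_\gamma(s)=\tfrac43(1+\gamma^*),\qquad qv_\gamma(1)=1+2\gamma^*.$$

*The optimal weight comes from a convex criterion exactly when $\gamma^*\ge2$. Up to scale, the Gehan weight is the only weight whose efficiency relative to the optimal one is at least $3/4$ for every $\gamma$.*

The normal, logistic and extreme value laws used in [15] all have log-concave hazards. The censoring condition in (i) holds for a fixed censoring time, and whenever the ratio of the censoring hazard to the failure hazard is nondecreasing.

The mechanism is visible in (4.1). A sampled censored subject contributes $\Lambda(\varepsilon_0)$ under logrank weights and $H(\varepsilon_0)$ under Gehan weights. The second is a concave transform of the first, so it varies less relative to its mean.

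**5. Discussion.** Theorem 3.1 concerns criteria that use only the residuals and censoring indicators. It does not cover criteria that also use the covariates directly or use known censoring times. Likewise, $v^*$ is a bound for convex estimation with the given sampling weights, and nonconvex or augmented estimators can improve on it. Estimated sampling weights and finite-sample performance are not studied here.

**6. Proofs.** Write $X\prec X'$ for the convex order. For quantile functions $y,y'$ with equal means, it says that $\int_v^1y\le\int_v^1y'$ for all $v$.

We use the fact that a continuous, convex, law-invariant functional on an atomless $L^p$ is nondecreasing for $\prec$ and has a law-invariant conjugate [2, 4]. By the Hardy–Littlewood inequality, it follows that the increasing rearrangement of a subgradient at a nondecreasing function is again a subgradient. Reducing a law-invariant functional to integrated quantiles is the idea behind Kusuoka's representation [13].

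6.1. *Proof of Theorem 3.1: sufficiency.* Fix $v\in(0,1)$, and put $w(u)=(1-v)(1-u)^{-2}1(u<v)$ and $a(u)=\int_0^uw$. Call a variable $r\in[0,q]$ a *ranking* if $\Pr(\Delta=1,r\le u)=u$ for $u\le q$. Set

$$\sigma(u)=\Pr(r>u),\qquad\psi_r=a(r)-\Delta w(r)\sigma(r).$$

LEMMA 6.1. *For every ranking, $E\psi_r=0$ and $v-1\le\psi_r\le v$. Moreover, $K(v)=\max_rE(\psi_r\varepsilon)$. If $H$ is continuous, the maximum is attained at $r=H(\varepsilon)$.*

PROOF. Both terms of $\psi_r$ have mean $\int_0^qw\sigma$. For $u<v\wedge q$,

$$a(u)-w(u)\sigma(u)=v-1+w(u)\Pr(\Delta=0,r\le u).$$

This is nondecreasing and at most $a(u)\le v$. For $u\ge v$ the left side equals $v$. Hence $a-w\sigma$ is nondecreasing on $(0,q)$, and the bounds on $\psi_r$ follow.

Let $\varepsilon^*=\Delta Q(r)+(1-\Delta)\varepsilon$, which has the law of $\varepsilon$. The Hardy–Littlewood inequality on $\{\Delta=1\}$ and Fubini's theorem give

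$$E\psi_r\varepsilon\le E\psi_r\varepsilon^*=\int_0^qw(u)E[\{\varepsilon^*-Q(u)\}1(r>u)]\,du\le\int_0^qwJ=K(v).$$

Since the space is atomless, there is a ranking with $\varepsilon=Q(r)$ on $\{\Delta=1\}$ and $r=H(\varepsilon)$ on $\{\Delta=0\}$. For it, $r>u$ implies $\varepsilon\ge Q(u)$, and $r<u$ implies $\varepsilon\le Q(u)$. Both inequalities are then equalities. If $H$ is continuous, $r=H(\varepsilon)$ is such a ranking. ∎

The set of rankings depends only on $\Delta$, so $K(v)$ is convex in $\varepsilon$. For $0\le\alpha\le1$ this means that

$$x[\alpha\varepsilon+(1-\alpha)\varepsilon']\prec\alpha x[\varepsilon]+(1-\alpha)x[\varepsilon'].$$

Therefore $\Phi(x[\varepsilon])$ is convex in $\varepsilon$.

The variable $\psi_r+1-v$ lies in $[0,1]$ and has mean $1-v$, so the lemma also gives $x\prec\varepsilon-E\varepsilon$. Thus $x\in L^p$ and $\Phi(x)\le\Phi(\varepsilon)$. A convex function that is locally bounded above is continuous.

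Finally, let (1.1) hold with $F$ continuous, so that $dH=s\,d\Lambda$. For $r=H(\varepsilon_0)$ we have $\sigma\{H(t)\}=s(t)$ for $H$-almost all $t$. Hence

$$\psi_r=\int_{-\infty}^{\varepsilon_0}\rho\,d\Lambda-\Delta\rho(\varepsilon_0),\qquad\rho=w(H)s.$$

This has conditional mean zero given $(Z,C)$. The value of $K(v)$ at $\varepsilon_\theta$ is therefore at least $E\psi_r\varepsilon_\theta=E\psi_r\varepsilon_0$, which is its value at $\varepsilon_0$. So $x[\varepsilon_0]\prec x[\varepsilon_\theta]$, and $\Phi(x)$ is Fisher consistent.

6.2. *Proof of Theorem 3.1: necessity.* For $q=1$, take $\Phi_1=L(\cdot,1)$. Fisher consistency with $Z=1$ gives shift invariance at continuous laws, and continuity extends it to all laws.

Now let $q<1$. Work on $(0,1)^2$ with coordinates $(V,V')$, fix $\Delta=1(V<q)$, and drop $\Delta$ from the notation. We shall move all the censoring to the end of follow-up while keeping $J$ fixed, and show that $L$ does not change.

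*Step 1: a family of laws.* Fix $G\in C^1[0,q]$ with $G'>0$, $G(0)=0$ and $G(q)=1-q$. Call $J\in C^1[0,q]$ *regular* if it is strictly decreasing and $J(q)=0$. For regular $J$, $\beta\in(0,1)$ and $l\in\mathbb R$, put

$$\sigma(u)=1-u-\beta G(u),\qquad Q(u)=l-\int_0^uJ'/\sigma.$$

Let $r=V$ if $V<q$, and $r=G^{-1}[\{(V-q)/\beta\}\wedge(1-q)]$ otherwise. Define $\varepsilon[J,\beta,l]=Q(r)$.

The function $\sigma$ is bounded away from zero and $Q$ is strictly increasing. For $u<q$,

$$\Pr(r>u)=\sigma(u),\qquad E\{\varepsilon-Q(u)\}^+=\int_u^q\sigma\,dQ=J(u).\tag{6.1}$$

Each of these laws arises from (1.1). To see this, take independent $e^*$ and $c^*$ with hazards $1/\sigma$ and $\beta G'/\sigma$ on $[0,q)$. Put the remaining mass of $c^*$ at $q$, and spread that of $e^*$ uniformly on $(q,q+1)$. The product of their survival functions on $[0,q)$ is $\sigma$, so $(e^*\wedge c^*,1(e^*\le c^*))$ has the law of $(r,\Delta)$. Using $V'$, we may arrange that the two pairs are equal a.s. Extend $Q$ to a continuous, strictly increasing function, and take $T=Q(e^*)$, $C=Q(c^*)$ and $\theta_0=0$. Any bounded function of $c^*$ may serve as $Z$.

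*Step 2: a subgradient.* By Fisher consistency, $\varepsilon$ minimizes $L$ among its translates by bounded functions of $c^*$. Since $L$ is convex and continuous, the Hahn–Banach theorem gives a subgradient $\psi$ at $\varepsilon$ with $E(\psi\mid c^*)=0$.

If $(\varepsilon',\Delta)$ has the law of $(\varepsilon,\Delta)$, the subgradient inequality gives $E\psi\varepsilon'\le E\psi\varepsilon$. By the equality case of the Hardy–Littlewood inequality, $\psi$ and $r$ are comonotone on each of $\{\Delta=1\}$ and $\{\Delta=0\}$. The only atom of $r$ is at $q$. Hence $\psi=a_1(r)$ on $\{\Delta=1\}$ and $\psi=a(r)$ on $\{\Delta=0,r<q\}$, with $a_1$ and $a$ nondecreasing. Put $a(q)=E(\psi\mid r=q)$.

With $S^*(u)=\exp(-\int_0^u1/\sigma)$, the condition $E(\psi\mid c^*)=0$ reads

$$\int_0^ua_1S^*/\sigma+a(u)S^*(u)=0$$

for almost all $u<q$ and for $u=q$. Thus $a$ has an absolutely continuous version on $[0,q]$, with $a(0)=0$ and $a'\ge0$. Differentiation gives $a_1=a-\sigma a'$, that is,

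$$E(\psi\mid r,\Delta)=a(r)-\Delta\sigma(r)a'(r).\tag{6.2}$$

*Step 3: a path argument.* We claim that

$$J_0\le J_1\quad\Longrightarrow\quad L(\varepsilon[J_0,\beta_0,l_0])\le L(\varepsilon[J_1,\beta_1,l_1]).\tag{6.3}$$

Interpolate linearly between the two triples, obtaining $\varepsilon_\tau$ for $0\le\tau\le1$. This path is Lipschitz in $\tau$, uniformly in $V$, and at each $\tau$ it is differentiable for almost all $V$. It is therefore differentiable in $L^p$. Its derivative $\dot\varepsilon$ is a function of $(r,\Delta)$, because $(r,\Delta)$ determines $V$ when $r<q$, and $\dot\varepsilon=\dot Q(q)$ when $r=q$.

The function $L(\varepsilon_\tau)$ is Lipschitz. Wherever its derivative exists, it equals $E\psi\dot\varepsilon$ for every subgradient $\psi$. By (6.2), and then by differentiating (6.1) in $\tau$,

$$E\psi\dot\varepsilon=\int_0^qa'(u)E[\{\dot\varepsilon-\dot Q(u)\}1(r>u)]\,du=\int_0^qa'(J_1-J_0)\,du\ge0.$$

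This proves (6.3).

*Step 4: $L$ is a function of $x$.* Let $\mathcal X$ be the set of nondecreasing mean-zero functions in $L^p(0,1)$ that are constant on $[q,1)$. For $x\in\mathcal X$, put $\ell(x)=L\{x(V)\}$. Formula (2.2) defines a continuous linear map $J\mapsto x^J$. It is a bijection from the nonnegative nonincreasing functions in $L^p(0,q)$ onto $\mathcal X$, with inverse $x\mapsto k_x$.

By (6.3), $L(\varepsilon[J,\beta,l])$ does not depend on $(\beta,l)$. Taking $l=x^J(0)$ and letting $\beta\downarrow0$ shows that it equals $\ell(x^J)$.

Suppose that the two conditional laws of $\varepsilon$ given $\Delta$ have positive continuous densities on a common compact interval, outside which they vanish. Its $J$ is then regular. Take $G(u)=\Pr\{\Delta=0,\varepsilon\le Q(u)\}$, take $l$ to be the left endpoint, and let $\beta\uparrow1$. Since $J'=-(1-u-G)Q'$, the variables $\varepsilon[J,\beta,l]$ converge boundedly to a variable with the given conditional laws. Therefore

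$$L(\varepsilon)=\ell(x[\varepsilon])\tag{6.4}$$

on a dense subset of $L^p$.

Also, $\ell(x^J)$ is nondecreasing in $J$. For regular $J$ this is (6.3). In general, approximate $J$ in $L^p$ by the regular function

$$\int J(u+\delta y)\phi(y)\,dy+\delta(q-u),\qquad\delta\downarrow0,$$

where $\phi$ is a smooth density with compact support in $(0,1)$. This approximation preserves order.

*Step 5: extension to a dispersion.* We show that $x\prec y$ in $\mathcal X$ implies $\ell(x)\le\ell(y)$. We have $\int_0^ux\ge\int_0^uy$ for all $u$. Choose $z$ with $\int_0^q(x\wedge z)=\int_0^qy$. Let $\tilde x=x\wedge z$ on $(0,q)$ and $\tilde x=y$ on $[q,1)$.

Since $y\ge x$ on $[q,1)$, we have $\tilde x\in\mathcal X$. Since $\tilde x\le x$ on $(0,q)$, we have $k_{\tilde x}\ge k_x$, and so $\ell(x)\le\ell(\tilde x)$.

Next, $\int_0^u\tilde x\ge\int_0^uy$ holds up to the point where $x$ reaches $z$, and it holds at $u=q$. It holds in between because the left side is linear there and the right side is convex. Thus $\tilde x\prec y$ conditionally on $\Delta=1$, and the two agree on $\{\Delta=0\}$. As a function of the values on $\{\Delta=1\}$, $L$ is continuous, convex and law invariant. Hence $\ell(\tilde x)\le\ell(y)$.

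For $X\in L^p$, let $y$ be the quantile function of $X-EX$, and obtain $\bar y$ by averaging $y$ over $[q,1)$. Put $\Phi_q(X)=\ell(\bar y)$. This is continuous, law invariant and shift invariant.

The quantile function of a convex combination is dominated in $\prec$ by the same combination of the quantile functions. The map $y\mapsto\bar y$ is linear and preserves $\prec$. Since $\ell$ is convex and nondecreasing for $\prec$, $\Phi_q$ is convex. Finally, $L(\varepsilon)$ and $\Phi_q(x[\varepsilon])$ agree on a dense set by (6.4), and the latter is continuous by Section 6.1. They are therefore equal. ∎

6.3. *Proof of Theorem 3.2.* We write $\lesssim$ for inequality up to a constant depending only on the underlying distribution. Put $b=\theta-\theta_0$ and $H_\theta(t)=\Pr(\Delta=1,\varepsilon_\theta\le t)$. Condition (B) implies that $f'$ is integrable and that $f$ is bounded and uniformly continuous. In particular, $\sup_t|H_\theta-H|\lesssim|b|$.

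*The slope matrix.* We have $S^2\lambda'=f'S+f^2$, $|M(t)|\lesssim\Pr(c>t)$ and $dH=\Pr(c>t)f\,dt$. It follows that $A(k)=\int_0^qw\dot A$ for a matrix function $\dot A\in L^2(0,q)$. The same bounds justify Fubini's theorem below.

Since $dH/(1-H)\le d\Lambda$, the function $w(H)S^2=k(H)\{S/(1-H)\}^2$ is nonincreasing. It tends to zero at $+\infty$ and has a limit $y_0\in(0,\infty]$ at $-\infty$. For $0<y<y_0$, it exceeds $y$ on a half-line with finite endpoint $t_y$. Since $\lambda(-\infty)=0$,

$$A(k)=\tfrac12E\Big\{(Z_1-Z_2)^{\otimes2}\int_0^{y_0}\lambda(c_1\wedge c_2\wedge t_y)\,dy\Big\}.$$

This is positive definite because $\lambda>0$.

*The population gradient.* Define the kernel

$$g_{t,\theta}=W_1W_2\Delta_1(Z_1-Z_2)1(\varepsilon_{\theta1}\le t,\ \varepsilon_{\theta2}>\varepsilon_{\theta1}).$$

Define $D$ by $D\{H_\theta(t),\theta\}=Eg_{t,\theta}$, and let it be constant for $u\ge q$. Clearly $|\partial_uD|\lesssim1$.

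LEMMA 6.2. *As $b\to0$, we have $\|\partial_uD(\cdot,\theta)\|_2=O(|b|)$ and*

$$\sup_{k\in\mathcal K,\ \|k\|_2\le1}\Big|\int w\,dD(\cdot,\theta)-A(k)b\Big|=o(|b|).$$

PROOF. By antisymmetry in the two subjects, for almost all $t$,

$$\partial_tEg_{t,\theta}=E\Big[(Z_1-Z_2)1\{\min_{i=1,2}(c_i-b'Z_i)>t\}\{f(t+b'Z_1)S(t+b'Z_2)-f(t)S(t)\}\Big].$$

Translation of $f$ is differentiable in $L^1$, and translation of $S$ is differentiable uniformly. The indicator converges a.s. for almost all $t$. So the display equals $M(f'S+f^2)b+o(|b|)$ in $L^1(dt)$, and consequently

$$\sup_{u\le q}\Big|D(u,\theta)-\int_0^u\dot A\,b\Big|=o(|b|).\tag{6.5}$$

Let $\omega=\{f(e-b'Z)/f(e)\}^{1/2}$ and $m_b(u)=E\{(1-\omega)^2\mid\Delta=1,H_\theta(\varepsilon_\theta)=u\}$. Dividing the first display by the density of $H_\theta$ gives

$$|\partial_uD|\lesssim|b|+E\{|1-\omega^2|\mid\Delta=1,H_\theta(\varepsilon_\theta)=u\}\le|b|+m_b+2m_b^{1/2}.$$

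Since $|\partial_uD|\lesssim1$ as well, $|\partial_uD|\lesssim|b|+m_b^{1/2}$.

Finite Fisher information gives $1-\omega=b'Zf'(e)/\{2f(e)\}+o(|b|)$ in $L^2$. Hence $(1-\omega)^2/|b|^2$ is uniformly integrable as $b\to0$. This proves the first claim, and shows that

$$\lim_{\delta\downarrow0}\limsup_{b\to0}|b|^{-2}\int_0^\delta|\partial_uD|^2du=0.$$

For the second claim, use this and the Cauchy–Schwarz inequality on $(0,\delta)$. On $[\delta,q]$ the supremum and variation of $w$ are $O(\delta^{-1/2})$, so (6.5) applies after integration by parts. Then let $\delta\downarrow0$. ∎

*The empirical gradient.* The kernels $g_{t,\theta}$ are products of a fixed bounded function and indicators of half-spaces, so they form a bounded VC-type class. We use three standard facts about such classes.

- (U1) The Hoeffding projections form VC-type classes. $U$-statistics of fixed order are uniformly within $O_p(n^{-1/2})$ of their means, and degenerate parts of order two are uniformly $O_p(n^{-1})$ [16, 20].
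- (U2) For a VC-subgraph class of fixed index, the expected supremum of the centered $U$-statistic is $\lesssim n^{-1/2}$ times the $L^2$ norm of the envelope. This is [22, Theorem 2.14.1], applied to Hoeffding's representation as an average of i.i.d. means.
- (U3) Over functions of $L^2$ norm at most $\delta\le1/2$, $E\sup|\mathbb G_n|\lesssim\delta\log^{1/2}(1/\delta)+n^{-1/2}\log(1/\delta)$ [23].

Let $\xi_{t,\theta}$ be the sum of the two conditional expectations of $g_{t,\theta}$ given one subject. Write $\xi_u=\xi_{Q(u),\theta_0}$, with $Q(u)=\infty$ for $u\ge q$. Since $f$ is bounded,

$$E|\xi_{t,\theta}-\xi_{t',\theta_0}|^2\lesssim E|g_{t,\theta}-g_{t',\theta_0}|^2\lesssim|b|+|H(t)-H(t')|.\tag{6.6}$$

Because $E(Z\mid\Delta=1,\varepsilon_0=t)=\eta(t)$, the function $\xi_u$ is given by the formula for $\zeta_k$ with $w=1_{(0,u]}$.

LEMMA 6.3. *Let $\theta_n=\theta_0+n^{-1/2}h$ and $0<\alpha<1/2$. Then:*

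(a) $\sup_{u,\theta}|D_n-D|=O_p(n^{-1/2})$;

(b) $\sup_u|n^{1/2}(D_n-D)(u,\theta_n)-\mathbb G_n\xi_u|=O_p(n^{-1/5})$;

(c) $\sup_uu^{-\alpha}n^{1/2}|D_n(u,\theta_n)|=O_p(1)$.

PROOF. Let $H_{n,\theta}$ be the weighted empirical version of $H_\theta$, and let $U_n(t,\theta)$ be the $U$-statistic with kernel $g_{t,\theta}$. Uniformly in $(t,\theta)$,

$$H_{n,\theta}-H_\theta=O_p(n^{-1/2}),\qquad D_n\{H_{n,\theta}(t),\theta\}=\{1+O_p(n^{-1/2})\}U_n(t,\theta).$$

Put $\hat t=\inf\{t:H_{n,\theta}(t)\ge u\}$, with $\inf\emptyset=\infty$. Then $H_\theta(\hat t)-u\wedge q=O_p(n^{-1/2})$ uniformly. The jumps of $H_{n,\theta}$ are uniformly $O_p(n^{-1/2})$, and both $D_n$ and $D$ are Lipschitz in $u$. So (U1) gives (a).

At $\theta_n$ there are a.s. no ties involving failures, so the jumps are $O_p(n^{-1})$. By (U1), uniformly in $u$,

$$n^{1/2}D_n(u,\theta_n)=n^{1/2}D\{H_{\theta_n}(\hat t),\theta_n\}+\mathbb G_n\xi_{\hat t,\theta_n}+O_p(n^{-1/2}).$$

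By Lemma 6.2 and the Cauchy–Schwarz inequality, the first term on the right is $n^{1/2}D(u,\theta_n)+O_p(n^{-1/4})$. By (6.6) and (U3) with $\delta=n^{-1/4}\log n$, the second is $\mathbb G_n\xi_u+O_p(n^{-1/5})$. This gives (b).

For (c), the kernels $g_{t,\theta_n}$ with $H_{\theta_n}(t)\le2^{-j}$ have an envelope of $L^2$ norm $\lesssim2^{-j/2}$. By Lemma 6.2 their means are $O(n^{-1/2}2^{-j/2})$. Applying (U2) and summing over $j$ gives

$$\sup_tn^{1/2}|U_n(t,\theta_n)|/H_{\theta_n}(t)^\alpha=O_p(1).$$

Let $t_j$ be the $j$th smallest sampled failure residual. Condition (C) gives $H_{n,\theta_n}(t_j)\gtrsim j/n$ and $H_{\theta_n}(t_j)\lesssim\tilde H(t_j)$, where $\tilde H(t)=\Pr(R=\Delta=1,\varepsilon_{\theta_n}\le t)$. The $\tilde H(t_j)$ are the initial order statistics of $n$ uniform variables, so $\max_jn\tilde H(t_j)/j=O_p(1)$. This proves (c) at the knots of $D_n$. Concavity of $u^\alpha$ extends it to all $u$. ∎

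*Completion of the proof.* Fix $\bar q\in(q,1)$. With probability tending to one, $D_n$ is constant beyond $\bar q$, so we may set $w=0$ there. If $k\le N$, the variation of $w$ is then $\lesssim N$, and $\zeta_k=-\int\xi_u\,dw(u)$. Lemmas 6.2 and 6.3(b) give

$$n^{1/2}\int w\,dD_n(\cdot,\theta_n)=\mathbb G_n\zeta_k+A(k)h+N\,O_p(n^{-1/5})+\|k\|_2\,o(1),\tag{6.7}$$

uniformly in $N$ and in such $k$.

For fixed $N$, the class $\{\zeta_k:k\le N\}$ lies in a multiple of the closed symmetric convex hull of $\{\xi_u\}$. It is therefore Donsker [22, Section 2.10]. Also, $\zeta_k$ and $A(k)$ are linear in $k$, with $E|\zeta_k|^2+|A(k)|^2\lesssim\int_0^qk^2$. By (3.1), the left side of (6.7) for $k_n\wedge N$ thus equals $\mathbb G_n\zeta_{k\wedge N}+A(k\wedge N)h+o_p(1)$.

For the remaining part $(k_n-N)^+$, let $v_y$ be the length of $\{k_n>y\}$. By (3.1) and monotonicity, $v_y\le O_p(1)y^{-\nu}$. Take $1/\nu<\alpha<1/2$. By Lemma 6.3(c) and integration by parts, this part contributes

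$$n^{1/2}\int_N^\infty\int_0^{v_y}\frac{dD_n(u,\theta_n)}{(1-u)^2}\,dy=O_p(1)\int_N^\infty v_y^\alpha\,dy=O_p(1)N^{1-\nu\alpha}.$$

Letting $N\to\infty$ yields

$$n^{1/2}\int w_n\,dD_n(\cdot,\theta_n)=\mathbb G_n\zeta_k+A(k)h+o_p(1).\tag{6.8}$$

Put $L_n(\theta)=\Phi_n\{x_n(\cdot,\theta)\}$. By the subgradient inequality and (2.4), $L_n(\theta)-L_n(\theta_n)$ is at least the corresponding increment of the empirical $L_{k_n}$. The latter function is convex, with gradient $\int w_n\,dD_n$ at $\theta_n$. So this vector is a subgradient of $L_n$ at $\theta_n$.

An increment of a convex function lies between the left and right Riemann sums of its subgradients along the segment. Hence (6.8) gives, for each $h$,

$$n\{L_n(\theta_0+n^{-1/2}h)-L_n(\theta_0)\}=h'\mathbb G_n\zeta_k+\tfrac12h'A(k)h+o_p(1).\tag{6.9}$$

Pointwise convergence in probability of convex functions is uniform on compact sets [17]. After subtracting the linear term, it follows that (6.9) holds uniformly on compact sets.

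Take any sphere of fixed radius about $-A(k)^{-1}\mathbb G_n\zeta_k$. With probability tending to one, the left side of (6.9) is larger everywhere on the sphere than at its center. By convexity, minimizers then exist and all lie inside the sphere. ∎

6.4. *Proof of Corollary 3.3.* In (i), $k_n=k$ up to the weighted fraction of failures, which tends to $q$, and $k_n=0$ thereafter. So (3.1) holds.

In (ii) and (iii), the weighted empirical law of $(\varepsilon_{\theta_n},\Delta)$ converges a.s. to that of $(\varepsilon_0,\Delta)$, both weakly and in the assumed moment. Hence $J_n\to J$ almost everywhere. Also $J_n\le\sum_ip_i|\varepsilon_{\theta_ni}|+|Q_n|$ wherever $J_n$ is nonzero, where $J_n$ and $Q_n$ are the empirical versions of $J$ and $Q$. Uniform integrability gives $J_n\to J$ in $L^\nu$ in case (ii), and in $L^p$ in case (iii).

In (ii), $k_n=J_n$, and we are done. In (iii), $x_n\to x$ in $L^p$ because $q<1$. The subgradients $\varphi_n$ are thus bounded in $L^{p/(p-1)}$, whose exponent exceeds 2. Their weak* limit points are nondecreasing subgradients at $x$, and by monotonicity the convergence along such subsequences holds almost everywhere. This gives (3.1). ∎

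6.5. *Proof of Theorem 3.4.* By Theorem 3.2, $\tilde\theta-\theta_0=O_p(m^{-1/2})$. Lemmas 6.2 and 6.3(a) give

$$\sup_{\mathcal K_m}|\hat A-A|=O_p(m^{-1/4}\log m)+o_p(1).$$

For $w=1_{(0,u]}$, $\hat\zeta_i$ is the empirical version of $\xi_{\hat t,\tilde\theta}$, for some $\hat t$ with $H(\hat t)-u\wedge q=O_p(m^{-1/2})$ uniformly in $u$. The empirical cross-moment for two such weights is a third-order $V$-statistic in a bounded VC-type class. By (U1) and (6.6), it is uniformly within $O_p(m^{-1/4})$ of $E\xi_u\xi_{u'}'$. Integrating against $dw(u)\,dw(u')$ gives

$$\sup_{\mathcal K_m}|\hat B-B|=O_p(m^{-1/4}\log^2m).$$

Since $E(W^2\mid Y,\Delta,Z)\ge1$,

$$B(k)\ge\int w(H)^2s^2\,\mathrm{Var}(Z\mid\varepsilon_0>t)\,dH(t).$$

For some $\delta>0$ we have $s^2\mathrm{Var}(Z\mid\varepsilon_0>t)\ge\mathrm{Var}(Z)/2$ whenever $H(t)<\delta$. If $\|k\|_2=1$, then $\int_0^\delta k^2\ge\delta$. So $B(k)$ is uniformly positive definite over these $k$, while $A(k)$ and $B(k)$ are uniformly bounded.

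The function $\Sigma$ is scale invariant and $L^2$-continuous, and bounded functions are dense in $\mathcal K$. The minimized estimated trace is therefore at most $v^*+o_p(1)$. The lower bound on $B$ now gives $\hat A(\hat k)^{-1}=O_p(1)$, and hence $A(\hat k)^{-1}=O_p(1)$. So the estimated and true traces at $\hat k$ differ by $o_p(1)$, and $\operatorname{tr}\Sigma(\hat k)\to v^*$.

Apply (6.7) with $N=\log m$. As before, this gives (6.9) with $\hat k$ in place of $k$. To obtain uniformity on compact sets, subtract the linear term and add $\frac12h'\{a_0I-A(\hat k)\}h$, where the constant $a_0$ bounds $A(\hat k)$. The resulting convex functions have a fixed limit, so [17] applies. Thus

$$n^{1/2}(\hat\theta_n^*-\theta_0)=-A(\hat k)^{-1}\mathbb G_n\zeta_{\hat k}+o_p(1).$$

The pilot subjects contribute $O_p\{(m/n)^{1/2}\log m\}=o_p(1)$ to $\mathbb G_n\zeta_{\hat k}$. Given the pilot, the other summands are i.i.d., centered and $O(\log m)$, with covariance $B(\hat k)$. The Lindeberg theorem completes the proof. ∎

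6.6. *Proof of Proposition 4.1.* With $\rho=ks/(1-u)^2$, formula (4.1) becomes $v_0=\int k^2d\mu/(\int k\chi\,d\mu)^2$. Bounded functions are dense in the cone onto which $\chi$ is projected. Hence the supremum of $1/v_0$ over $\mathcal K$ is $\int\chi^{*2}d\mu$. Since $\int\chi^2d\mu=\int\kappa^2dH$, the first two claims follow.

Let $\lambda(t)=e^t$, so that $\kappa=1$. Fix $\delta\le1/4$, and let $c=F^{-1}(\delta^2)$ with probability $1-\delta$ and $c=\infty$ otherwise. Then $\int\kappa^2dH=q=\delta^2+\delta(1-\delta^2)\ge\delta$.

On $(0,\delta^2)$ we have $k\le\rho\le2k$, and on $(\delta^2,q)$ we have $\rho\le4\delta k(\delta^2)$. Thus

$$\int\rho\,dH\le6\int_0^{\delta^2}k\le6\delta\Big(\int\rho^2dH\Big)^{1/2}.$$

The efficiency is therefore at most $36\delta$. ∎

6.7. *Proof of Theorem 4.2.* (i) We have $\Gamma=H$ for the Gehan weight and $\Gamma=\Lambda$ for the logrank weight. Put $\bar s=q^{-1}\int s\,dH$. Both $\kappa$ and $s$ are nonincreasing, so Chebyshev's association inequality gives

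$$\int s\kappa\,dH\ge\bar s\int\kappa\,dH=\bar sE\lambda(\varepsilon_0)>0.$$

It therefore suffices to show that $E\{(1-\Delta)(H^2-\bar s^2\Lambda^2)(\varepsilon_0)\}<0$.

The ratio $H/\Lambda$ is a running average of $s$ and is strictly decreasing. Also, $EH(\varepsilon_0)=\bar sq=\bar sE\Lambda(\varepsilon_0)$. So $H-\bar s\Lambda$ has mean zero, is positive to the left of some $t_0$, and is negative to its right. By assumption, the function

$$z(t)=H(t)\Pr(\Delta=0\mid\varepsilon_0=t)\{1+\bar s\Lambda(t)/H(t)\}$$

is nondecreasing. The expectation in question equals

$$E[(H-\bar s\Lambda)(\varepsilon_0)\{z(\varepsilon_0)-z(t_0)\}]\le0.$$

If $z(t_0)>0$, the inequality is strict because $z(-\infty)=0$ and $\varepsilon_0$ is unbounded below. If $z(t_0)=0$, it is strict because $q<1$ forces $z(\varepsilon_0)>0$ with positive probability.

(ii) Here $s=S^{1/q}$, and $s(\varepsilon_0)$ is uniform and independent of $\Delta$. Write $\rho=\phi(s)$ and $\mathcal H\phi(y)=\int_y^1\phi(v)v^{-1}dv$. Then (4.1) becomes

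$$qv_\gamma=\frac{\int_0^1\phi^2+\gamma^*\int_0^1(\mathcal H\phi)^2}{(\int_0^1\phi)^2}.$$

The operator $\mathcal H$ is bounded on $L^2(0,1)$, with adjoint $\mathcal H^*\phi(y)=y^{-1}\int_0^y\phi$. For $\phi=y^a$ with $a>0$,

$$\mathcal H^*\mathcal H\phi=\frac1a-\frac{y^a}{a(a+1)}.$$

So $(I+\gamma^*\mathcal H^*\mathcal H)\phi=a+1$, and this also holds for $a=0$. By the Cauchy–Schwarz inequality, $y^a$ is the unique minimizer up to scale, with value $(a+1)^2$. Substituting $\phi=y$ and $\phi=1$ gives the other two variances.

The weight $s^a$ corresponds to $k(u)=(1-u/q)^{a-1}(1-u)^2$ on $(0,q)$. This is nonincreasing exactly when $a\ge1$, that is, when $\gamma^*\ge2$.

The Gehan efficiency is $3(a+1)^2/\{4(1+a+a^2)\}\ge3/4$. Conversely, suppose that a weight has efficiency at least $3/4$ for every $\gamma$, and write its variance as $qv_\gamma=c_0+c_1\gamma^*$. Taking $\gamma^*=0$ and $\gamma^*\to\infty$ gives $c_0,c_1\le4/3$. At $\gamma^*=2$ we then have $qv_\gamma\le4$, which is the minimum. That minimum is attained only by multiples of the Gehan weight. ∎
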